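\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist{nosep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Bn}{\mathcal B_n}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\mdl}{\binom{n}{\lfloor n/2\rfloor}}

\title{Hilton's Problem for Many Non-empty Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M(n,t)$ be the largest total size of $t$ non-empty, uncomplemented and strongly incomparable families in $2^{[n]}$. Peng, Yan and Zhao recently proved Hilton's conjecture that $M(n,t)\le2^{n-1}$. B\"ottcher, Noohi, Skokan and Talbot gave another proof and lowered the bound by one for $t\ge3$.

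We show that, for all $n$ and $t$ and every integer $0\le d<n/2$,
\[
M(n,t)\le 2^{n-1}-\sum_{i=0}^{d-1}\binom ni-\frac{d}{n-2d}\left(t-\binom nd\right).
\]
The two earlier bounds follow from the cases $d=0$ and $d=1$. A matching construction gives the asymptotic value of $2^{n-1}-M(n,t)$ for every $t$ between $n^{\omega(\log n)}$ and $o(2^n/\sqrt n)$. We also prove the exact formula
\[
M\left(n,\binom{n-1}{d}+1\right)=2^{n-1}-\sum_{i=0}^{d-1}\binom{n-1}{i}
\qquad(n\ge6d^2\log_2n).
\]
Finally, for a fixed number of weakly incomparable uncomplemented families, we show that the total size exceeds $2^{n-1}$ by at most an exponentially small fraction.
\end{abstract}

\section{Introduction and Background}\label{sec:intro}

Write $[n]=\{1,\dots,n\}$, $\Bn=2^{[n]}$, and $\ol X=[n]\setminus X$ for $X\in\Bn$. Throughout, $n\ge2$ and $\log$ has base $2$. We call $\cA\subseteq\Bn$ \emph{uncomplemented} if it contains at most one set from each pair $\{X,\ol X\}$. Families $\cA_1,\dots,\cA_t$ are \emph{strongly incomparable} if no member of one family is contained in a member of another. They are \emph{weakly incomparable} if only proper containment is forbidden.

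Hilton \cite{Hilton} proved in 1976 that two uncomplemented and strongly incomparable families have at most $2^{n-1}$ members altogether. He conjectured the same bound for any number of families. Partial results were obtained by Liu and Zhao \cite{LZ} and by Peng and Zhao; see \cite{PYZ} for the history. The conjecture was settled recently by a matrix rank argument.

\begin{theorem}[Peng--Yan--Zhao \cite{PYZ}]\label{thm:PYZ}
Uncomplemented and strongly incomparable families $\cA_1,\dots,\cA_t\subseteq\Bn$ satisfy $\sum_{i=1}^t|\cA_i|\le2^{n-1}$.
\end{theorem}

Peng, Yan and Zhao asked for the maximum $M(n,t)$ of this sum when all $t$ families are non-empty. By Sperner's theorem, it is defined precisely for $1\le t\le\mdl$. They conjectured its value for $3\le t\le n$. That value was established, together with a second proof of Theorem~\ref{thm:PYZ}, by induction on $n$.

\begin{theorem}[B\"ottcher--Noohi--Skokan--Talbot \cite{BNST}]\label{thm:BNST}
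If $t\ge3$, then $M(n,t)\le2^{n-1}-1$. Equality holds for $3\le t\le n$.
\end{theorem}

For $t\ge3$, the same paper obtains $2^{n-1}-2$ under the extra assumption that every two of the families split a complementary pair.

The following construction suggests that the loss should be much larger when there are many families. Up to complementation and relabelling, it extends the examples in \cite{PYZ}.

\begin{construction}\label{cons}
Let $t\ge2$, and let $\cT\subseteq2^{[n-1]}$ be an antichain with $|\cT|\ge t-1$ and $[n-1]\notin\cT$. Partition $\{T\cup\{n\}:T\in\cT\}$ into non-empty families $\cA_1,\dots,\cA_{t-1}$. Let $\cA_t$ consist of the subsets of $[n-1]$ that lie in no member of $\cT$. These families are non-empty, uncomplemented and strongly incomparable. Hence
\begin{equation}\label{eq:cons}
M(n,t)\ge2^{n-1}-|\{X:X\subsetneq T\text{ for some }T\in\cT\}|.
\end{equation}
\end{construction}

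Our main result strengthens Theorem~\ref{thm:PYZ} by a term that grows with $t$, with no restriction on $t$.

\begin{theorem}\label{thm:main}
Let $\cA_1,\dots,\cA_t\subseteq\Bn$ be non-empty, uncomplemented and strongly incomparable. Then, for every integer $0\le d<n/2$,
\[
\sum_{i=1}^t|\cA_i|\le2^{n-1}-\sum_{i=0}^{d-1}\binom ni-\frac d{n-2d}\left(t-\binom nd\right).
\]
\end{theorem}

The case $d=0$ is Theorem~\ref{thm:PYZ}. The case $d=1$ gives $2^{n-1}-\frac{t-2}{n-2}$, which implies the upper bound in Theorem~\ref{thm:BNST}. At the other end, for $t=\mdl$ and $d=\lceil n/2\rceil-1$, the bound equals $t$ and is attained by a middle level. Between these ends, the amount subtracted from $2^{n-1}$ is asymptotically best possible over a wide range.

\begin{theorem}\label{thm:asym}
Let $t=t(n)$ satisfy $\log t/(\log n)^2\to\infty$ and $t=o\bigl(\mdl\bigr)$. Define $d<n/2$ by $\binom nd\le t<\binom n{d+1}$. Then
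\[
M(n,t)=2^{n-1}-(1+o(1))\frac{d}{n-2d}\,t.
\]
\end{theorem}

We can also say exactly when Hilton's bound remains asymptotically attainable.

\begin{corollary}\label{cor:threshold}
We have $M(n,t)=(1-o(1))2^{n-1}$ if and only if $t=o\bigl(\mdl\bigr)$.
\end{corollary}

Our next result determines $M(n,t)$ exactly when Construction~\ref{cons} uses a complete level that is not too high. For $d=1$, its range of $t$ is the range $3\le t\le n$ of Theorem~\ref{thm:BNST}.

\begin{theorem}\label{thm:exact}
Let $d\ge1$ and $n\ge6d^2\log n$. If
\[
\binom{n-1}d+3-\frac nd<t\le\binom{n-1}d+1,
\]
then
\[
M(n,t)=2^{n-1}-\sum_{i=0}^{d-1}\binom{n-1}i.
\]
\end{theorem}

In the proofs we represent the $t$ families by $t$ lines in a plane. If the total size is $2^{n-1}-\delta$, a dimension count produces a number $\Delta\le2\delta$ and a list of $\Delta+t$ subsets of $[n]$. No set appears more than twice in the list, and no element belongs to more than $\Delta/2$ of its entries. When $t$ is large, most entries must be fairly large sets, and this forces $\Delta$ to be large.

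Several ingredients have antecedents. We use the inclusion transform of $\Bn$, as does \cite{PYZ}. The inequality $\Delta\ge0$ is a vector-valued form of the Marica--Sch\"onheim inequality \cite{MS}, and is closely related to the inequality for downsets in \cite{BNST}. The study of a first non-zero coefficient follows Frankl and Pach \cite{FP} and the theory of standard monomials \cite{ARS}. Partitions of $\Bn$ into a lower class, an upper class and incomparable middle classes also appear in Gladkov's correlation inequality \cite{Gladkov}. The new step is the bound for each individual element of $[n]$, which detects the number of families.

We now turn to weak incomparability. Put
\[
E(n,t)=\max_{0\le d\le n-2}\left\{(t-1)\binom{n-1}d-\sum_{i=0}^{d}\binom{n-1}i\right\}.
\]
Peng, Yan and Zhao constructed systems attaining each term in the following maximum.

\begin{conjecture}[Peng--Yan--Zhao \cite{PYZ}]\label{conj:weak}
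For $t\ge2$, the total size of $t$ uncomplemented and weakly incomparable families in $\Bn$ is at most
\[
\max\left\{2^{n-1}+E(n,t),\ t\binom n{\lfloor n/2\rfloor+1}\right\}.
\]
\end{conjecture}

They proved this when $t\binom n{\lfloor n/2\rfloor+1}\ge2^n-2$, which requires $t$ to be of order at least $\sqrt n$. We obtain a bound of the conjectured shape for every $t$, with a larger second term.

\begin{theorem}\label{thm:weak}
Let $t\ge2$, and let $\cA_1,\dots,\cA_t\subseteq\Bn$ be uncomplemented and weakly incomparable. Then
\[
\sum_{i=1}^t|\cA_i|\le2^{n-1}+2E(n,t+1)
\quad\text{and}\quad
\sum_{i=1}^t|\cA_i|\le2^{n-1}\left(1+4te^{-n/(8t^2)}\right).
\]
\end{theorem}

Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:asym}, Corollary~\ref{cor:threshold} and Theorem~\ref{thm:exact} are proved in Section~\ref{sec:sharp}, and Theorem~\ref{thm:weak} in Section~\ref{sec:weak}. Section~\ref{sec:open} describes what remains open.

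\section{Proof of the Upper Bound for Strong Incomparability}\label{sec:main}

Let $\cA_1,\dots,\cA_t$ be as in Theorem~\ref{thm:main}, and set
\[
\delta=2^{n-1}-\sum_{i=1}^t|\cA_i|.
\]
Fix distinct one-dimensional subspaces (\emph{lines}) $L_1,\dots,L_t$ of $V=\mathbb Q^2$. A \emph{labelling} is an inclusion-preserving map
\[
\varphi:\Bn\longrightarrow\{0,L_1,\dots,L_t,V\}
\]
such that $\varphi(A)=L_i$ whenever $A\in\cA_i$. By strong incomparability, one labelling is obtained by letting $\varphi(X)$ be the sum of those $L_i$ for which $X$ contains a member of $\cA_i$. Write
\[
\cL=\varphi^{-1}(0),\qquad \cH=\varphi^{-1}(V),\qquad \cK=\Bn\setminus(\cL\cup\cH).
\]
We fix a labelling for which $|\cK|$ is largest. This choice matters only in the proof of Theorem~\ref{thm:exact}.

Let $\psi(X)$ equal $V$, $\varphi(X)$ or $0$ according as $X$ lies in $\cL$, $\cK$ or $\cH$. Then $\psi$ reverses inclusion. Define
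\[
D(S)=\psi(S)\cap\varphi(\ol S),\qquad \Delta=\sum_{S\in\Bn}\dim D(S)-|\cK|.
\]
Let $b$ be the number of complementary pairs contained in $\cL$ or contained in $\cH$.

\begin{lemma}\label{lem:pairs}
We have $\delta\ge\Delta/2+b$. Moreover, for every $S\in\Bn$,
\begin{equation}\label{eq:dual}
\dim D(S)-\dim D(\ol S)=\dim\varphi(\ol S)-\dim\varphi(S).
\end{equation}
\end{lemma}

\begin{proof}
Up to interchanging $S$ and $\ol S$, the possibilities are listed below, where $L\ne L'$ are lines. The number $c$ is the contribution of the pair $\{S,\ol S\}$ to $\Delta$. The last column bounds the number of sets of the pair that lie in $\bigcup_i\cA_i$.
\[
\begin{array}{c|c|c|c|c}
(\varphi(S),\varphi(\ol S))&\dim D(S)&\dim D(\ol S)&c&\text{members}\\ \hline
(0,V)&2&0&2&0\\
(0,L)\text{ or }(L,V)&1&0&0&1\\
(L,L)&1&1&0&1\\
(L,L')&0&0&-2&2\\
(0,0)\text{ or }(V,V)&0&0&0&0
\end{array}
\]
The third row uses that each family is uncomplemented. The last column equals $1-c/2$, except in the last row, where it is smaller by one. Summing over the $2^{n-1}$ pairs gives the first assertion. The table also verifies \eqref{eq:dual}.
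\end{proof}

For non-empty $S\subseteq[n]$, an \emph{$S$-cube} is a family $\{Y\cup R:R\subseteq S\}$ with $Y\subseteq\ol S$. If an $S$-cube lies in $\cK$, then all its members have the label $\varphi(Y)$. Let $V_S$ be the sum of the labels of the $S$-cubes in $\cK$, with $V_S=0$ if there is no such cube.

All our upper bounds come from the following statement.

\begin{theorem}\label{thm:z}
There is a function $z:\Bn\to\{0,1,2\}$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\sum_{S\in\Bn}z(S)=\Delta+t$.
\item $z(S)\le\dim D(S)-\dim V_S$ for every non-empty $S$.
\item $\sum_{S\ni j}z(S)\le\Delta/2$ for every $j\in[n]$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:z}}

Let $G$ be the space of functions $g:\Bn\to V$ such that $g(X)\in\varphi(X)\cap\psi(X)$ for every $X$. This intersection is a line for $X\in\cK$ and is zero otherwise, so $\dim G=|\cK|$. Put
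\[
\hat g(S)=\sum_{X\supseteq S}g(X).
\]
By M\"obius inversion, $\hat g=0$ only if $g=0$.

\begin{lemma}\label{lem:lead}
If $g\in G$ and $\hat g(R)=0$ for all $R\subsetneq S$, then $\hat g(S)\in D(S)$.
\end{lemma}

\begin{proof}
For $X\supseteq S$ we have $g(X)\in\psi(X)\subseteq\psi(S)$. Hence $\hat g(S)\in\psi(S)$. By inclusion--exclusion,
\[
\sum_{X\subseteq\ol S}g(X)=\sum_{R\subseteq S}(-1)^{|R|}\hat g(R)=(-1)^{|S|}\hat g(S).
\]
Every term on the left lies in $\varphi(\ol S)$, and therefore so does $\hat g(S)$.
\end{proof}

Let $\prec$ be any linear order on $\Bn$ that extends proper inclusion. For a subspace $H\subseteq G$, define
\[
W_H(S)=\{\hat g(S):g\in H,\ \hat g(R)=0\text{ for all }R\prec S\}.
\]
These spaces increase with $H$, and
\begin{equation}\label{eq:W}
W_H(S)\subseteq D(S),\qquad \sum_{S\in\Bn}\dim W_H(S)=\dim H.
\end{equation}
The inclusion is Lemma~\ref{lem:lead}. For the equality, impose the conditions $\hat g(S)=0$ on $H$ one at a time in the order $\prec$. The step at $S$ lowers the dimension by $\dim W_H(S)$, and the final space is zero.

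Now let
\[
G_0=\Bigl\{g\in G:\sum_{X:\,\varphi(X)=L_i}g(X)=0\text{ for }1\le i\le t\Bigr\}.
\]
Every line $L_i$ occurs as a label, because $\cA_i$ is non-empty. Thus $\dim G_0=|\cK|-t$. Define
\[
z(S)=\dim D(S)-\dim W_{G_0}(S).
\]
By \eqref{eq:W}, we have $z(S)\in\{0,1,2\}$, and Part (i) holds.

Consider an $S$-cube $\{Y\cup R:R\subseteq S\}$ in $\cK$, and a non-zero vector $v$ in its label. Its \emph{alternating function} is given by $g(Y\cup R)=(-1)^{|R|}v$ on the cube and $g=0$ elsewhere. It belongs to $G_0$, since $S\ne\varnothing$. If some $j\in S$ is missing from $T$, then the terms of $\hat g(T)$ cancel in pairs $X$, $X\cup\{j\}$. Hence
\begin{equation}\label{eq:alt}
\hat g(T)=0\quad\text{for }T\not\supseteq S,\qquad \hat g(S)=\pm v.
\end{equation}
It follows that $V_S\subseteq W_{G_0}(S)$, which proves Part (ii).

For Part (iii), fix $j\in[n]$ and let $e_j$ be the number of $\{j\}$-cubes in $\cK$.

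\begin{proposition}\label{prop:lower}
We have $\sum_{S\ni j}\dim W_{G_0}(S)\ge e_j$.
\end{proposition}

\begin{proof}
The $\{j\}$-cubes in $\cK$ are disjoint, so their alternating functions span a subspace $H\subseteq G_0$ of dimension $e_j$. By \eqref{eq:alt}, $W_H(S)=0$ when $j\notin S$. Now use \eqref{eq:W} and $W_H(S)\subseteq W_{G_0}(S)$.
\end{proof}

\begin{proposition}\label{prop:upper}
We have $\sum_{S\ni j}\dim D(S)\le e_j+\Delta/2$.
\end{proposition}

\begin{proof}
As $S$ runs over the sets avoiding $j$, both $\ol S$ and $S\cup\{j\}$ run over the sets containing $j$. Summing \eqref{eq:dual} over these $S$ gives
\[
\sum_{S\not\ni j}\dim D(S)-\sum_{S\ni j}\dim D(S)
=\sum_{S\not\ni j}\bigl(\dim\varphi(S\cup\{j\})-\dim\varphi(S)\bigr).
\]
Each term on the right is non-negative. It equals $1$ if exactly one of $S$ and $S\cup\{j\}$ lies in $\cK$, and there are $|\cK|-2e_j$ such terms. The left side equals $\Delta+|\cK|-2\sum_{S\ni j}\dim D(S)$. The proposition follows.
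\end{proof}

Propositions~\ref{prop:lower} and \ref{prop:upper} give Part (iii), and Theorem~\ref{thm:z} is proved.

\subsection{Proof of Theorem \ref{thm:main}}

For a real number $r\ge0$, put
\[
\rho(r)=\sum_{0\le i\le r}(r-i)\binom ni.
\]

\begin{proposition}\label{prop:master}
For every real $r$ with $0\le r<n/2$,
\[
(n-2r)\delta\ \ge\ rt-\sum_{|S|\le r}(r-|S|)z(S)\ \ge\ rt-2\rho(r).
\]
\end{proposition}

\begin{proof}
Sum Theorem~\ref{thm:z}(iii) over $j$, and then use Part (i). This gives
\[
\frac{n\Delta}2\ge\sum_S|S|z(S)\ge r(\Delta+t)-\sum_{|S|\le r}(r-|S|)z(S).
\]
The first inequality follows because $\delta\ge\Delta/2$ and $n-2r>0$. The second follows from $z\le2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $(m-2i)\binom mi=(i+1)\binom m{i+1}-i\binom mi$, we have
\begin{equation}\label{eq:tele}
\sum_{i=0}^{k-1}(m-2i)\binom mi=k\binom mk.
\end{equation}
Taking $m=n$ and $k=d$ yields
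\[
2\rho(d)=d\binom nd-(n-2d)\sum_{i=0}^{d-1}\binom ni.
\]
Substitute this into Proposition~\ref{prop:master} with $r=d$, and divide by $n-2d$.
\end{proof}

\section{Asymptotic and Exact Values of the Maximum Size}\label{sec:sharp}

\subsection{Proof of Theorem \ref{thm:asym}}

We use the standard estimate that, for fixed $c\ge0$ and $k=n/2-(c+o(1))\sqrt n$, the ratio $\binom nk/\mdl$ tends to $e^{-2c^2}$.

\begin{proof}[Proof of Theorem \ref{thm:asym}]
Put $a=n-2d$. Since $t<n^{d+1}$ and $\binom nd=o\bigl(\mdl\bigr)$, we have
\[
d/\log n\to\infty,\qquad a/\sqrt n\to\infty.
\]
With $\theta=d/(n-d)$, we have $\binom n{d-i}\le\theta^i\binom nd\le\theta^it$. Therefore
\[
\rho(d)\le\frac{\theta t}{(1-\theta)^2}\le\frac{dnt}{a^2}=o(dt).
\]
Proposition~\ref{prop:master} now gives $2^{n-1}-M(n,t)\ge(1-o(1))dt/a$.

For the reverse inequality, let $n$ be large and put
\[
u=\lceil n/a\rceil,\qquad k=d+1+u,\qquad w=\lceil 5(n/d)\ln n\rceil,\qquad m=n-w.
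\]
If $d\le n/4$, then $u\le2$ and $w=o(n)$. If $d>n/4$, then $u=o(\sqrt n)$ and $w=O(\log n)$. In both cases,
\begin{equation}\label{eq:par}
k=(1+o(1))d,\qquad m-2k=(1+o(1))a.
\end{equation}
For $d\le i<k$, the ratio $\binom n{i+1}/\binom ni=1+\frac{n-2i-1}{i+1}$ lies between $1+a/n$ and $1+a/d$. Consequently,
\[
\binom{n-1}k\ge\frac12\binom nk\ge\frac12\left(1+\frac an\right)^u\binom n{d+1}>t.
\]
Also, $(1+a/d)^{u+1}$ is at most $n^3$ if $d\le n/4$, and at most $e^{12}$ otherwise. Hence
\[
\binom mk\le\left(1-\frac wn\right)^k\binom nk\le n^{-5}\left(1+\frac ad\right)^{u+1}t=o(t).
\]

Let $J=[n-1]\setminus[m]$, and list the subsets of $J$ of size at most $k$ as $Y_1,Y_2,\dots$ in non-decreasing order of size. Let $\cT_q$ consist of the $k$-subsets $T$ of $[n-1]$ with $T\cap J\in\{Y_1,\dots,Y_q\}$. Increasing $q$ by one adds at most $\binom mk=o(t)$ sets, and the last family has more than $t$ members. So we can choose $q$ with $t\le|\cT_q|\le(1+o(1))t$.

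A proper subset of a member of $\cT_q$ has size less than $k$, and it meets $J$ in one of $Y_1,\dots,Y_q$. By \eqref{eq:tele}, the number of such sets is at most
\[
\sum_{s=1}^q\ \sum_{i<k-|Y_s|}\binom mi
\le\frac k{m-2k}\sum_{s=1}^q\binom m{k-|Y_s|}
=\frac{k\,|\cT_q|}{m-2k}.
\]
By \eqref{eq:par}, this is $(1+o(1))dt/a$. Applying \eqref{eq:cons} to $\cT_q$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:threshold}]
We may assume $t\ge2$. If $t=o\bigl(\mdl\bigr)$, choose $d$ with $\binom{n-1}d\ge t$ and $(n-2d)/\sqrt n\to\infty$. Applying \eqref{eq:cons} to the $d$-subsets of $[n-1]$ gives $M(n,t)\ge2^{n-1}-o(2^n)$.

Otherwise, along a subsequence, $t\ge\binom nd$ with $d=\lfloor n/2-c\sqrt n\rfloor$ for some constant $c>0$. Theorem~\ref{thm:main} then gives $2^{n-1}-M(n,t)\ge\sum_{i<d}\binom ni=\Omega(2^n)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exact}}

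We keep the notation of Section~\ref{sec:main}. To obtain an exact result, we replace the estimate $z\le2$ by the statement that $z$ has average at most $1$ on each of the levels $1,\dots,d-1$. This requires two lemmas.

\begin{lemma}\label{lem:cubes}
For every non-empty $S$, at most $\Delta$ sets $X\supseteq S$ satisfy $\dim D(X)>\dim V_S$.
\end{lemma}

\begin{proof}
Suppose that $g\in G$ and $\hat g(T)=0$ for all $T\not\supseteq S$. For $j\in S$, the function $X\mapsto g(X)+g(X\cup\{j\})$ on $2^{[n]\setminus\{j\}}$ has zero transform, and so it vanishes. Thus $g(Y\cup R)=(-1)^{|R|}g(Y)$ for all $Y\subseteq\ol S$ and $R\subseteq S$. Every $S$-cube on which $g$ is non-zero therefore lies in $\cK$, and all values of $g$ belong to $V_S$.

Now apply \eqref{eq:W} with $H=G$, using an order in which the supersets of $S$ come last. We have just shown that $W_G(X)\subseteq V_S$ for $X\supseteq S$. The lemma follows because the non-negative integers $\dim D(X)-\dim W_G(X)$ sum to $\Delta$.
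\end{proof}

\begin{lemma}\label{lem:max}
If $X$ is a maximal member of $\cL$, then $X\cup\{i,j\}\in\cH$ for some $i,j$. If $Y$ is a minimal member of $\cH$, then $Y\setminus\{i,j\}\in\cL$ for some $i,j$.
\end{lemma}

\begin{proof}
None of the sets $X\cup\{i\}$ with $i\notin X$ has label $0$. Suppose that all their labels lie in $\{L_s,V\}$ for a single index $s$. Changing $\varphi(X)$ to $L_s$ then gives a labelling with larger $\cK$, which is impossible. Hence two of these sets are labelled by different lines, and their union has label $V$. The second statement is proved in the same way.
\end{proof}

\begin{proposition}\label{prop:level}
Let $d\ge1$, $n\ge6d^2\log n$ and $\delta\le n^{d-1}$. Then
\[
\sum_{|R|=i}z(R)\le\binom ni\qquad(1\le i<d).
\]
\end{proposition}

\begin{proof}
We may assume that $z(S)=2$ for some $S$ with $1\le|S|<d$. By Theorem~\ref{thm:z}(ii), $D(S)=V$ and $V_S=0$. In particular, $S\in\cL$ and $\ol S\in\cH$. Lemma~\ref{lem:pairs} gives $\Delta+b\le2n^{d-1}$.

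If $X\supseteq S$ lies in $\cL$, then either $D(X)\ne0$ or $\ol X\in\cL$. By Lemma~\ref{lem:cubes}, the first alternative holds for at most $\Delta$ sets. The second holds for at most $b$ sets, since only one set of a complementary pair can contain $S$. Choose a maximal member $X$ of $\cL$ containing $S$. All sets between $S$ and $X$ lie in $\cL$, so
\[
2^{|X\setminus S|}\le2n^{d-1}.
\]
Similarly, if $Y\subseteq\ol S$ lies in $\cH$, then either $D(\ol Y)\ne0$ or $\ol Y\in\cH$. A minimal member $Y$ of $\cH$ contained in $\ol S$ therefore satisfies
\[
2^{|\ol Y\setminus S|}\le2n^{d-1}.
\]

By Lemma~\ref{lem:max}, we can add two elements to $X$ to get $X'\in\cH$, and remove two elements from $Y$ to get $Y'\in\cL$. Put $C=Y'\setminus X'$. Every $T\subseteq C$ satisfies $T\in\cL$ and $\ol T\in\cH$, so $D(T)=V$. The hypothesis implies $n\ge8$, and hence
\[
n-|C|\le|S|+2\log(2n^{d-1})+4\le3d\log n.
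\]

Let $R\subseteq C$ with $1\le|R|<d$. Then $|C\setminus R|>n-4d\log n\ge2d\log n$. Thus $R$ has more than $2n^{d-1}\ge\Delta$ supersets $T$ with $D(T)=V$. Lemma~\ref{lem:cubes} gives $V_R=V$, and Theorem~\ref{thm:z}(ii) gives $z(R)=0$.

For $1\le i<d$, the proportion of $i$-sets that are not contained in $C$ is at most
\[
\frac{i(n-|C|)}n\le\frac{3d^2\log n}{n}\le\frac12.
\]
Since $z\le2$ on these sets and $z=0$ on the other $i$-sets, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Put $N=\sum_{i<d}\binom{n-1}i$, so that $N\le n^{d-1}$. The hypotheses imply $t\ge3$. Applying \eqref{eq:cons} to the $d$-subsets of $[n-1]$ gives $M(n,t)\ge2^{n-1}-N$. An extremal system therefore has $\delta\le N$.

By Propositions~\ref{prop:master} and \ref{prop:level}, together with $z(\varnothing)\le2$,
\[
(n-2d)\delta\ge dt-\rho(d)-d.
\]
Since $\sum_{i\le d}\binom ni=2N+\binom{n-1}d$ and $\sum_{i\le d}i\binom ni=nN$, we have
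\[
\rho(d)=d\binom{n-1}d-(n-2d)N.
\]
It follows that
\[
\delta\ge N-\frac d{n-2d}\left(\binom{n-1}d+1-t\right)>N-1,
\]
where the last step uses the lower bound on $t$. As $\delta$ is an integer, $\delta=N$.
\end{proof}

\section{An Application to Weak Incomparability}\label{sec:weak}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
Put $r=(t-1)n/(2t-1)$ and $d=\lfloor r\rfloor$. Then $r/(n-2r)=t-1$, $d\le n-2$, and
\begin{align*}
\frac{\rho(r)}{n-2r}
&=\sum_{i=0}^d\left((t-1)\binom{n-1}i-t\binom{n-1}{i-1}\right)\\
&=t\binom{n-1}d-\sum_{i=0}^d\binom{n-1}i.
\end{align*}
This number is at most $E(n,t+1)$. It is also at most $t\binom nd\le t2^ne^{-n/(8t^2)}$, by Hoeffding's inequality and $d\le n/2-n/(4t)$. So it suffices to prove
\begin{equation}\label{eq:weak}
\sum_{i=1}^t|\cA_i|\le2^{n-1}+\frac{2\rho(r)}{n-2r}.
\end{equation}

We may assume that some family is non-empty. Let $\cT$ consist of the sets that occur in at least two families. As observed in \cite{PYZ}, a member of $\cT$ is incomparable with every other set in the system, because the two sets can be taken from different families. Hence the singletons $\{T\}$ with $T\in\cT$, together with those families $\cA_i\setminus\cT$ that are non-empty, are uncomplemented and strongly incomparable. There are at least $|\cT|$ of them, so Proposition~\ref{prop:master} gives
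\[
\Bigl|\bigcup_{i=1}^t\cA_i\Bigr|\le2^{n-1}-(t-1)|\cT|+\frac{2\rho(r)}{n-2r}.
\]
Since $\sum_i|\cA_i|\le|\bigcup_i\cA_i|+(t-1)|\cT|$, we obtain \eqref{eq:weak}.
\end{proof}

\section{Remaining Questions}\label{sec:open}

Theorem~\ref{thm:main} applies to every $t$, but we have not determined $M(n,t)$ exactly for every $t$. The asymptotic formula of Theorem~\ref{thm:asym} leaves out two ranges. For $t=n^{O(\log n)}$, we have exact values on the intervals in Theorem~\ref{thm:exact}. For $t=\Theta\bigl(\mdl\bigr)$, we have shown that $2^{n-1}-M(n,t)$ has order $2^n$, without finding the constant. Conjecture~\ref{conj:weak} also remains open.

The condition $n\ge6d^2\log n$ in Theorem~\ref{thm:exact} comes from the proof of Proposition~\ref{prop:level}, and we expect that it can be relaxed.

\begin{problem}
For which $d$ does
\[
M\left(n,\binom{n-1}d+1\right)=2^{n-1}-\sum_{i=0}^{d-1}\binom{n-1}i
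\]
hold? In particular, does it hold for $d\le(1/2-\varepsilon)n$ when $\varepsilon>0$ is fixed and $n$ is large?
\end{problem}

\end{document}
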